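\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\M}{\operatorname{\mathbb M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Kg}{K_0^{\gr}}
\newcommand{\V}{\mathcal V^*}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\h}{\mathsf h}
\newcommand{\fm}[1]{\langle #1\rangle}

\title[Graded ultramatricial $*$-algebras over arbitrary graded fields]{K-theory Classification of Graded Ultramatricial $*$-Algebras over Arbitrary Graded Fields}
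\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $*$-field graded by an abelian group $\Gamma$. Hazrat and Va\v s showed that $\Kg$ classifies graded ultramatricial $*$-algebras over $A$ if $A$ has enough unitaries and $A_0$ is 2-proper and $*$-pythagorean. They asked whether these assumptions can be weakened or removed. We classify these algebras with no assumption on $A$, using $*$-equivalence classes of projections with an action of the graded hermitian forms over $A$.

We then determine exactly when $\Kg$ suffices: $A$ must have enough unitaries, and $A_0$ must be $*$-pythagorean and not a field of characteristic $2$ with the identity involution. The same condition characterizes faithfulness, while fullness is equivalent to having enough unitaries.

We also determine exactly when $\Kg$ classifies the graded simple algebras. This can happen when $A_0$ is not $*$-pythagorean, and it is then governed by the Pythagoras number and the Pfister forms of $A_0$. In particular, $K_0$ classifies simple ultramatricial $*$-algebras over every finitely generated field of characteristic other than $2$, although over $\mathbb Q$ it does not classify the non-simple ones.
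\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an abelian group and let $A$ be a $\Gamma$-graded $*$-field. A graded ultramatricial $*$-algebra over $A$ is a direct limit of a sequence of finite sums of graded matrix algebras over $A$, each with the $*$-transpose involution. We say that $\Kg$ \emph{completely classifies} a class of such algebras if every contractive isomorphism between the $\Kg$-groups of two members is induced by a graded $*$-isomorphism. Since $\Kg$ does not see the involution, this can happen only if the graded algebra determines its involution up to isomorphism.

Without involution, ultramatricial algebras over any field are classified by $K_0$ \cite{Elliott, GH}, and their graded versions by $\Kg$ \cite{Hazrat}. The graded result has since been extended to non-abelian groups \cite{Vas} and, in part, to non-elementary gradings \cite{KY}. With involution, the known results restrict the field. Ara \cite[Proposition 3.3]{Ara} treated 2-proper $*$-pythagorean fields. Baranov \cite{Baranov} classified limits of involution simple algebras over algebraically closed fields. Over positive definite fields, Ara and Claramunt \cite{AC} proved a uniqueness theorem for rank completions, which does not classify the algebras themselves.

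The most general result we know is due to Hazrat and Va\v s \cite[Theorem 1.1]{HV}. Put $K=A_0$ and call the elements $cc^*$, $c\in K$, \emph{norms}. They show that $\Kg$ is a complete invariant under three assumptions: $A$ has \emph{enough unitaries} (each nonzero $A_\gamma$ contains a unitary), $K$ is \emph{$*$-pythagorean} (sums of norms are norms), and $K$ is \emph{2-proper} ($aa^*+bb^*=0$ forces $a=b=0$). After \cite[Theorem 5.5]{HV}, they ask whether the assumptions can be weakened or removed in their results on fullness, faithfulness and classification. We answer all three questions.

Call $K$ \emph{tame} if $c+c^*=1$ for some $c\in K$. This excludes only the fields of characteristic $2$ with the identity involution, so every 2-proper field is tame. Let $\V(R)$ be the monoid of $*$-equivalence classes of homogeneous projections over $R$. It is a module over the semiring $\V(A)$. Let $D^*(R)$ consist of the classes of projections of $R_0$, and let $R^u$ be the unitization of $R$. The next statement summarizes Theorems \ref{full}, \ref{faithful}, \ref{classification} and \ref{sharp}.

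\begin{theorem}\label{main}
Let $A$ be any $\Gamma$-graded $*$-field.

The triple $(\V(R^u),\V(R),[1])$, with its $\V(A)$-action, completely classifies graded ultramatricial $*$-algebras $R$ over $A$. It can be replaced by $(\V(R),[1_R])$ for unital algebras, and by $(\V(R),D^*(R))$ if $K$ is tame.

The functor $\Kg$ is full on graded matricial $*$-algebras if and only if $A$ has enough unitaries. Moreover, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ has enough unitaries, and $K$ is tame and $*$-pythagorean.
\item $\Kg$ is faithful on graded matricial $*$-algebras up to unitary equivalence.
\item $\Kg$ completely classifies graded ultramatricial $*$-algebras over $A$.
\end{enumerate}
\end{theorem}

So 2-properness can be weakened to tameness, which admits $\mathbb C$ with the identity involution and $\mathbb F_{q^2}$ with its nontrivial involution, and no further weakening is possible.

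For graded simple algebras, those with no nonzero proper graded ideal, the answer is different. Let $\Gamma_A$ be the support of $A$, let $\Lambda=\Gamma/\Gamma_A$, and let $\Sigma$ be the set of nonzero sums of norms in $K$. Consider the following conditions.
\begin{enumerate}
\item[(B)] There is $m$ such that every element of $\Sigma$ is a sum of $m$ norms.
\item[(N)] For every sequence $a_1,a_2,\ldots$ in $\Sigma$, the hermitian form $\fm{1,-a_1}\otimes\cdots\otimes\fm{1,-a_n}$ is hyperbolic for some $n$.
\end{enumerate}
Our second result is proved in section \ref{section_simple}.

\begin{theorem}\label{main_simple}
$\Kg$ completely classifies graded simple graded ultramatricial $*$-algebras over $A$ if and only if $A$ has enough unitaries, $K$ is tame, and at least one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $K$ is $*$-pythagorean.
\item $\Lambda$ is finite and $K$ satisfies {\upshape(B)} and {\upshape(N)}.
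\end{enumerate}
\end{theorem}

Conditions (B) and (N) hold for all finitely generated fields of characteristic other than $2$. In case (b), the usual approach is not available, because $\Kg$ need not be faithful at the finite stages. We show instead that the extra information carried by hermitian forms can be split off in the limit. Whenever the conditions in either theorem fail, we construct two unital algebras which are isomorphic as graded algebras but not as graded $*$-rings.

The proof of the first claim of Theorem \ref{main} is Elliott's intertwining \cite{Elliott}, as in \cite{HV}, applied to a finer invariant. The action of forms on this invariant is analogous to the action of the representation ring in \cite{HR}. We also use Pfister's argument on round forms \cite{Lam} and Bass's T-nilpotence \cite{Bass}. In section \ref{section_LPA}, we observe that the application to Leavitt path algebras in \cite[Theorem 1.2]{HV} holds over every $*$-field. Numbered references to \cite{HV} follow its arXiv version.

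\section{Graded projections and hermitian forms}

In this section, we introduce the invariant and describe it in terms of hermitian forms over $K$. Unless we speak of rings, algebras and homomorphisms are over $A$. They need not be unital.

\subsection{Graded ultramatricial $*$-algebras}
A graded $*$-algebra satisfies $R_\gamma^*=R_{-\gamma}$ and $(ar)^*=a^*r^*$ for $a\in A$, $r\in R$. For $\ol\gamma\in\Gamma^n$, the $\delta$-component of $\M_n(R)(\ol\gamma)$ consists of the matrices with $x_{ij}\in R_{\delta+\gamma_j-\gamma_i}$. A \emph{graded matricial} $*$-algebra is a finite sum of algebras $\M_n(A)(\ol\gamma)$ with the $*$-transpose. Its graded ideals are sums of these summands. Hence a graded ultramatricial $*$-algebra is the union of a chain $R_1\subseteq R_2\subseteq\cdots$ of graded matricial $*$-algebras. The symbol $R_0$ always denotes the zero-component. The unitization $R^u=R\oplus A$ is the union of the graded matricial $*$-algebras $R_n\oplus A(1-1_{R_n})$.

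We recall from \cite[Sections 2 and 5]{HV} that $\Kg(R_n)$ is a free $\Z[\Lambda]$-module with one generator for each summand, and that its cone is spanned by these generators over $\N[\Lambda]$. The ordered module $\Kg(R)$ is the direct limit of the $\Kg(R_n)$, and its generating interval is
\[D(R)=\{g\mid 0\le g\le[1_{R_n}]\text{ for some }n\}.\]
A $\Z[\Gamma]$-module map is \emph{contractive} if it preserves cones and generating intervals. For a contractive isomorphism, we require this of the inverse too. By \cite[Theorem 5.2.4]{Hazrat}, unital graded ultramatricial algebras are graded isomorphic if there is a contractive isomorphism of their $\Kg$-groups.

\subsection{The monoid of projections}
A matrix over a graded $*$-algebra $R$ has \emph{type} $(\ol\gamma,\ol\delta)$ if $x_{ij}\in R_{\delta_j-\gamma_i}$. A \emph{projection over} $R$ is a matrix $p=p^2=p^*$ of a specified type $(\ol\gamma,\ol\gamma)$. If $q$ is a projection of type $(\ol\delta,\ol\delta)$, write $p\sim q$ when $x^*x=p$ and $xx^*=q$ for some $x$ of type $(\ol\delta,\ol\gamma)$. Replacing $x$ by $xp$, we always assume that $x=qxp$.

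The classes $[p]$ form a commutative monoid $\V(R)$ under block sum, and $\V$ preserves direct limits. Write $v\le w$ if $w=v+v'$ for some $v'$. Projections of $R_0$ are given the type $((0),(0))$. If $q\in R_0$ and $x$ realizes $p\oplus p'\sim q$, then $x(p\oplus 0)x^*\in R_0$ is a projection equivalent to $p$. So, for an ultramatricial $R$,
\begin{equation}\label{interval}
D^*(R)=\{v\in \V(R)\mid v\le[1_{R_n}]\text{ for some }n\}.
\end{equation}

Since $A$ acts centrally, the Kronecker product makes $\PP=\V(A)$ a commutative semiring and $\V(R)$ a $\PP$-module. Let $z^\gamma\in\PP$ be the class of $1\in\M_1(A)(\gamma)$. Then $z^\gamma z^\delta=z^{\gamma+\delta}$, and $z^\gamma=1$ exactly when $A_\gamma$ contains a unitary. The action of $z^\gamma$ on $\V(R)$ only shifts types, so it depends only on the graded $*$-ring $R$. Forgetting the involution gives a natural map
\[\dim:\V(R)\to\Kg(R).\]
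We also write $z^\gamma$ for the corresponding shift on $\Kg(R)$.

\begin{lemma}\label{free}
If $R=\bigoplus_i\M_{n_i}(A)(\ol\gamma^i)$ has matrix units $e^i_{kl}$, then $\V(R)$ is a free $\PP$-module with a basis $(\epsilon_i)$ such that $[e^i_{kk}]=z^{\gamma^i_k}\epsilon_i$.
\end{lemma}
\begin{proof}
We may assume that $R=\M_n(A)(\ol\gamma)$. A matrix of type $(\ol\alpha,\ol\beta)$ over $R$ is the same thing as a matrix over $A$ of type $((\alpha_l+\gamma_k)_{l,k},(\beta_l+\gamma_k)_{l,k})$. This gives an injective $\PP$-linear map $\V(R)\to\PP$ with $[e_{kk}]\mapsto z^{\gamma_k}$. It is onto because $z^{\gamma_k}$ is invertible.
\end{proof}

Thus a graded $*$-homomorphism of graded matricial $*$-algebras has a \emph{multiplicity matrix} $F$ over $\PP$. The induced map on $\Kg$ has the matrix $\dim F$ over $\N[\Lambda]$.

\subsection{Hermitian forms}
A \emph{form} is a nondegenerate hermitian form on a finite-dimensional $K$-space, taken up to isometry. We write sums and products for orthogonal sums and tensor products, and $n$ for $n\fm1$. The determinant of a form is well defined modulo nonzero norms. If $K$ is tame, then forms are diagonalizable, Witt cancellation holds, and an isotropic form represents every nonzero symmetric element \cite[Chapter 7]{Scharlau}.

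Let $P$ be the semiring of orthogonal summands of the forms $n\fm1$. It is $\V(K)$ computed without grading. If $K$ is tame, $P$ consists of the forms $\fm{a_1,\ldots,a_n}$ with $a_i\in\Sigma$. If $K$ is not tame, the plane $x_1+x_2+x_3=0$ in $3\fm1$ is nondegenerate and alternating. We denote it by $\h$ and note that $1+\h=3$ and $\h\ne2$.

Let $p$ be a projection of type $(\ol\gamma,\ol\gamma)$ over $A$. For $\gamma\in\Gamma$, the $K$-space $L_\gamma=\bigoplus_iA_{\gamma-\gamma_i}$ carries the form $\sum_i v_i^*w_i$. Let $U_\gamma(p)$ be its orthogonal summand $pL_\gamma$. Fix a set of representatives $\gamma$ for $\Lambda$. The graded free module on which $p$ acts is the orthogonal sum of the modules $L_\gamma\otimes_KA$. So matrices of a given type correspond to families of $K$-linear maps between the spaces $L_\gamma$, compatibly with products and adjoints. It follows that
\begin{equation}\label{forms}
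p\sim q\quad\text{if and only if}\quad U_\gamma(p)\cong U_\gamma(q)\text{ for every representative }\gamma.
\end{equation}

\begin{lemma}\label{semiring}
\begin{enumerate}[\upshape(1)]
\item If $K$ is tame, $\V(R)$ is cancellative for every graded ultramatricial $*$-algebra $R$.
\item If $A$ has enough unitaries, then $\PP=P[\Lambda]$. In particular, $\N[\Lambda]\subseteq\PP$.
\item The map $\dim:\PP\to\N[\Lambda]$ is onto. It is injective if and only if $A$ has enough unitaries and $K$ is tame and $*$-pythagorean.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (\ref{forms}), Witt cancellation and Lemma \ref{free}. If $A$ has enough unitaries, then $z^\gamma$ depends only on $\gamma+\Gamma_A$ and each $L_\gamma$ has an orthonormal basis. So (\ref{forms}) gives $[p]=\sum_\gamma U_\gamma(p)z^\gamma$ with unique coefficients in $P$. This proves (2).

The elements $z^\gamma$ show that $\dim$ is onto. Under the three conditions in (3), we have $P=\N$, so $\dim$ is injective by (2). Conversely, injectivity gives $z^\gamma=1$ for $\gamma\in\Gamma_A$, gives $\fm a=1$ for $a\in\Sigma$, and rules out the existence of $\h$.
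\end{proof}

\subsection{The ring of differences}
Let $K$ be tame. For ultramatricial $R$, let $K_0^*(R)$ be the group completion of $\V(R)$, ordered by the cone $\V(R)$. Let $W$ be the ring of differences of $P$ and let $T$ be the kernel of $\dim:W\to\Z$. Then $W=\Z\oplus T$, and the elements $1-\fm a$, $a\in\Sigma$, generate $T$ additively. For every $w\in W$, we have $m+w\in P$ for all large integers $m$.

The next lemma collects classical facts. Part (3) is a case of the Arason--Pfister theorem. We include proofs to cover hermitian forms.

\begin{lemma}\label{witt}
Let $K$ be tame.
\begin{enumerate}[\upshape(1)]
\item An element $a\in\Sigma$ is a sum of $2^k$ norms if and only if $2^k\fm a=2^k$. Hence $T$ is a $2$-group, and it has finite exponent if and only if {\upshape(B)} holds.
\item The form in {\upshape(N)} is hyperbolic if and only if $\prod_{i=1}^n(1-\fm{a_i})=0$. Suppose that {\upshape(N)} holds. Then, for any finite subsets $T_0,T_1,\ldots$ of $T$, there is $n$ such that all products $t_0\cdots t_n$ with $t_i\in T_i$ vanish. Moreover, a $W$-module $C$ with $TC=C$ is zero.
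\item If {\upshape(B)} fails, then $\bigcap_N2^NT=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $2^k\fm a=2^k$, then $2^k\fm1$ represents $a$. For the converse we use induction, the case $k=0$ being clear. Write $a=b+c$, where $b$ and $c$ are sums of $2^{k-1}$ norms. We may assume that $bc\neq0$. The orthogonal vectors $(1,1)$ and $(c,-b)$ show that $\fm{b,c}=\fm{a,abc}$. So $2^k=2^{k-1}\fm{b,c}=2^{k-1}\fm{a,abc}=2^k\fm a$.

(2) Write the product as $\alpha-\beta$ by collecting its terms of even and odd degree. The form in (N) is $\alpha+\fm{-1}\beta$. Since $\beta+\fm{-1}\beta$ is hyperbolic of the same dimension, the first claim follows by cancellation. The second follows from K\"onig's lemma if the $T_i$ consist of generators $1-\fm a$, and in general by expanding in these generators. If $TC=C\ne0$, we can choose $t_0,t_1,\ldots\in T$ successively with $t_0\cdots t_nC\neq0$, contradicting the second claim.

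(3) All forms in $P$ are anisotropic, for otherwise some $m\fm1$ would represent all of $\Sigma$. It suffices to show that if $\alpha,\beta,\psi,\psi'\in P$ satisfy
\[\alpha+2^N\psi=\beta+2^N\psi'\quad\text{and}\quad\dim\alpha=\dim\beta<2^N,\]
then $\alpha=\beta$. We use induction on $d=\dim\psi$. If $d>0$, the subspaces $2^N\psi$ and $2^N\psi'$ each have more than half the total dimension. So they meet and represent a common $c\neq0$. If $\psi=\fm{b_1,\ldots,b_d}$, then $c=\sum b_ic_i$, where each $c_i$ is a sum of $2^N$ norms. By (1), replacing $b_i$ by $b_ic_i$ whenever $c_i\ne0$ does not change $2^N\psi$. After this replacement, $\psi$ has the summand $\fm c$. Do the same for $\psi'$ and cancel $2^N\fm c$.
\end{proof}

\section{Fullness}

In this section, we show that $\V$ is full over every $A$, and we determine when $\Kg$ is full.

\begin{proposition}\label{existence}
Let $R$ be a graded matricial $*$-algebra, $S$ any graded $*$-algebra, and $f:\V(R)\to\V(S)$ a $\PP$-linear map. If $q\in S_0$ is a projection with $f([1_R])=[q]$, then there is a graded $*$-homomorphism $\phi:R\to S$ with $\phi(1_R)=q$ and $\V(\phi)=f$.
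\end{proposition}
\begin{proof}
Use the notation of Lemma \ref{free} and write $f(\epsilon_i)=[p_i]$, with $p_i$ of type $(\ol\delta^i,\ol\delta^i)$. The formula $\theta((r_i)_i)=\bigoplus_i r_i\otimes p_i$ defines a graded $*$-homomorphism from $R$ to the matrix algebra over $S$ with shifts $\gamma^i_k+\delta^i_l$. It satisfies $[\theta(e^i_{kk})]=z^{\gamma^i_k}[p_i]=f([e^i_{kk}])$. Summing gives $[\theta(1_R)]=[q]$. Choose $x$ with $x^*x=\theta(1_R)$ and $xx^*=q$, and put $\phi(r)=x\theta(r)x^*$. This is a graded $*$-homomorphism with $\phi(1_R)=q$. The matrix $x\theta(e^i_{kk})$ realizes $\theta(e^i_{kk})\sim\phi(e^i_{kk})$, so $\V(\phi)=f$.
\end{proof}

\begin{example}\label{no_unitary}
Suppose that $A_\gamma\ne0$ contains no unitary. Let $R=\M_2(A)(0,\gamma)$ and $S=\M_2(A)(0,0)$. These graded simple algebras are graded isomorphic, by conjugation with a diagonal matrix. The class $[1_S]$ is divisible by $2$ in $\V(S)$. We claim that $[1_R]=(1+z^\gamma)\epsilon$ is not divisible by $2$ in $\V(R)$.

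The form $U_0$ of $1+z^\gamma$ is $\fm{1,a^*a}$, where $0\neq a\in A_{-\gamma}$. If it equals $2\fm b$, then taking determinants gives $a^*a=c^*c$ with $c\in K$. But then $(a/c)^*$ is a unitary in $A_\gamma$. This proves the claim. So there is no unital graded $*$-ring homomorphism $S\to R$.
\end{example}

\begin{theorem}\label{full}
The graded $*$-field $A$ has enough unitaries if and only if, for all graded matricial $*$-algebras $R$ and $S$, every contractive map $\Kg(R)\to\Kg(S)$ is induced by a graded $*$-homomorphism.
\end{theorem}
\begin{proof}
Sufficiency of enough unitaries is \cite[Theorem 3.7]{HV}. It also follows from (\ref{interval}) and Proposition \ref{existence}, because the matrix of a contractive map has entries in $\N[\Lambda]\subseteq\PP$. For necessity, take the contractive isomorphism $\Kg(S)\to\Kg(R)$ given by Example \ref{no_unitary}. A graded $*$-homomorphism inducing it would be unital, which is impossible.
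\end{proof}

\section{Faithfulness}

In this section, we prove the corresponding uniqueness statements. Two maps $\phi,\psi:R\to S$ are \emph{unitarily equivalent} if $\phi=u\psi(\cdot)u^*$ for a unitary $u\in S_0$.

\begin{proposition}\label{uniqueness}
Let $R$ be a graded matricial $*$-algebra and $S$ a unital graded $*$-algebra. Graded $*$-homomorphisms $\phi,\psi:R\to S$ are unitarily equivalent if and only if $\V(\phi)=\V(\psi)$ and $[1-\phi(1_R)]=[1-\psi(1_R)]$.
\end{proposition}
\begin{proof}
Necessity is clear. For sufficiency we use the usual formula, as in \cite[Theorem 4.4]{HV}. Choose $x_i,y\in S_0$ with
\[x_i^*x_i=\psi(e^i_{11}),\quad x_ix_i^*=\phi(e^i_{11}),\quad y^*y=1-\psi(1_R),\quad yy^*=1-\phi(1_R).\]
The element $u=y+\sum_{i,k}\phi(e^i_{k1})x_i\psi(e^i_{1k})$ has degree zero. The matrix unit relations give $u^*u=uu^*=1$ and $u\psi(e^i_{kl})=\phi(e^i_{k1})x_i\psi(e^i_{1l})=\phi(e^i_{kl})u$.
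\end{proof}

\begin{theorem}\label{faithful}
The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ has enough unitaries, and $K$ is tame and $*$-pythagorean.
\item Any graded $*$-homomorphisms $\phi,\psi:R\to S$ of graded matricial $*$-algebras with $\Kg(\phi)=\Kg(\psi)$ are unitarily equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (1), $\dim$ is injective on $\V(S)$ by Lemmas \ref{free} and \ref{semiring}, so Proposition \ref{uniqueness} gives (2). If (1) fails, there are inequivalent projections $p,q$ over $A$ with $\dim[p]=\dim[q]$. Let $S$ be the graded matrix algebra containing $p\oplus q$. The maps $a\mapsto a(p\oplus0)$ and $a\mapsto a(0\oplus q)$ from $A$ to $S$ agree on $\Kg$ but are not unitarily equivalent.
\end{proof}

\begin{remark}
In \cite[Theorem 4.4]{HV}, condition (2) is asserted whenever $K$ is 2-proper and $*$-pythagorean. Enough unitaries must be assumed as well. For example, let $A=\mathbb R[x,x^{-1}]$ with $\deg x=1$ and $x^*=-x^{-1}$. The projections $e_{11}$ and $e_{22}$ of $\M_2(A)(0,1)$ have the same class in $\Kg$. They are not $*$-equivalent in degree zero, since $(cx)^*(cx)=-c^2$ for real $c$. The classification theorem of \cite{HV} assumes enough unitaries and is not affected.
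\end{remark}

\section{Graded ultramatricial $*$-algebras}

We now classify graded ultramatricial $*$-algebras over an arbitrary $A$. We then construct the examples which show when $\Kg$ is insufficient.

\subsection{The classification}
A projection over $R^u$ which is equivalent to one with entries in $R$ has entries in $R$, and so does the matrix realizing the equivalence. We therefore regard $\V(R)$ as a submodule of $\V(R^u)$.

\begin{theorem}\label{classification}
Let $R$ and $S$ be graded ultramatricial $*$-algebras over any graded $*$-field $A$. A $\PP$-module isomorphism $f$ is induced by a graded $*$-isomorphism $R\to S$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $R$ and $S$ are unital, $f:\V(R)\to\V(S)$, and $f([1_R])=[1_S]$.
\item $K$ is tame, $f:\V(R)\to\V(S)$, and $f(D^*(R))=D^*(S)$.
\item $f:\V(R^u)\to\V(S^u)$, $f([1])=[1]$, and $f(\V(R))=\V(S)$.
\end{enumerate}
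\end{theorem}
\begin{proof}
We treat (a) and (b) together. In case (a), we choose chains with $1_{R_n}=1_R$ and $1_{S_n}=1_S$, and we require all maps to be unital. Say that $\rho:R_n\to S$ \emph{lifts} $f$ if $\V(\rho)$ is the composite of $\V(R_n)\to\V(R)$ and $f$. By Proposition \ref{existence}, such a graded $*$-homomorphism exists for every $n$. Its image lies in some $S_m$, because $R_n$ is a finitely generated $A$-module. The same holds for $f^{-1}$.

Suppose that $\rho$ lifts $f$ and $\rho(R_n)\subseteq S_m$. Choose $\sigma':S_m\to R$ lifting $f^{-1}$. Then $\sigma'\rho$ and the inclusion $R_n\to R$ induce the same map on $\V$. In case (a), Proposition \ref{uniqueness} gives a unitary $u\in R_0$ such that $u\sigma'\rho(\cdot)u^*$ is the inclusion. In case (b), it gives such a unitary in $(R^u)_0$, since the complements of $\sigma'\rho(1_{R_n})$ and $1_{R_n}$ are equivalent by cancellation in $\V(R^u)$. In both cases, $\sigma=u\sigma'(\cdot)u^*$ maps $S_m$ into $R$, lifts $f^{-1}$, and makes $\sigma\rho$ the inclusion.

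Alternating the roles of $R$ and $S$, we obtain increasing sequences $(n_i)$ and $(m_i)$ and maps $\rho_i:R_{n_i}\to S_{m_i}$ and $\sigma_i:S_{m_i}\to R_{n_{i+1}}$. They lift $f$ and $f^{-1}$, and both $\sigma_i\rho_i$ and $\rho_{i+1}\sigma_i$ are inclusions. Hence $\rho_{i+1}$ extends $\rho_i$ and $\sigma_{i+1}$ extends $\sigma_i$. Their unions are mutually inverse graded $*$-isomorphisms inducing $f$ and $f^{-1}$.

In case (c), part (a) gives $\phi:R^u\to S^u$ inducing $f$. The class of $\phi(1_{R_n})$ lies in $\V(S)$, so $\phi(1_{R_n})\in S$ and $\phi(R_n)\subseteq S$. By symmetry, $\phi(R)=S$.
\end{proof}

\subsection{Different involutions on one graded algebra}\label{companion}
Assume that $A$ has enough unitaries. Let $R_n$ be graded matricial $*$-algebras and let $F_n$ be matrices over $P[\Lambda]$, without zero columns, such that $F_n[1_{R_n}]=[1_{R_{n+1}}]$. Proposition \ref{existence} gives unital embeddings with these multiplicity matrices. Let $R$ be their limit. The matrices $M_n=\dim F_n$ over $\N[\Lambda]$ satisfy the same equations and define a second limit $\wt R$.

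The two algebras have the same ordered $\Kg$-group and order-unit, so they are isomorphic as graded algebras. If all entries of all $F_n$ are nonzero, they are graded simple. Indeed, a graded ideal containing a summand of $R_n$ then contains $R_{n+1}$.

When all shifts are zero and the $F_n$ have entries in $P$, we carry out the construction over $K$ and extend scalars to $A$. The algebras over $K$ are then the zero-components of the algebras over $A$. So it is enough to show that the former are not isomorphic as $*$-rings.

\begin{example}\label{not_tame}
Suppose that $K$ is not tame. The values of $n\fm1$ are squares. So we can split off copies of $\fm1$ from a form in $P$ until the remainder is alternating, that is, a multiple of $\h$. Since $1+\h=3$, every element of $P$ is $m$ or $m\h$ for some $m\in\N$. Thus $P$ has at most two elements of each dimension. Take
\[R_n=\M_{4^n}(K)\oplus\M_{4^n}(K),\qquad F_n=\begin{pmatrix}2&\h\\\h&2\end{pmatrix}.\]
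The embeddings are unital because $2k+k\h=4k$.

Any product with $\h$ is alternating. So a coordinate of $F_nv$ is alternating exactly when the same coordinate of $v$ is. Hence $(2,0)$, $(1,1)$ and $(0,2)$ give three distinct elements of $\V(R)$ with the same image in $K_0(R)$. On the other hand, every element of $\V(\wt R)$ is represented at all late stages by a vector $(v,v)$. So the fibres of $\V(\wt R)\to K_0(\wt R)$ have at most two elements. The simple rings $R$ and $\wt R$ are therefore not $*$-isomorphic.
\end{example}

\begin{example}\label{not_pythagorean}
Suppose that $K$ is tame and not $*$-pythagorean. Choose a sum of two norms $a$ which is not a norm. Then $2\fm{1,a}=4$ by Lemma \ref{witt}, so there is a unital $*$-homomorphism $\theta:\M_2(K)\to\M_4(K)$ of multiplicity $\fm{1,a}$. Let
\[R=\Big\{(x,y_1,y_2,\ldots)\in\M_2(K)\times\prod_{j\geq1}\M_4(K)\;\Big|\;y_j=\theta(x)\text{ for all large }j\Big\}.\]
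This is a union of algebras $R_n=\M_2(K)\oplus\M_4(K)^n$. The algebra $\wt R$ is obtained by using $\theta(x)=x\otimes1_2$. In both, the minimal central projections are the identities $c_j$ of the factors $\M_4(K)$.

In $\wt R$, the projection $p=(e_{11},\theta(e_{11}),\theta(e_{11}),\ldots)$ satisfies $2[p]=[1]$, and every $[c_jp]$ is divisible by $2$. Now let $p\in R$ be any projection with $2[p]=[1]$. Its first coordinate has a one-dimensional class $\fm b$. So its $j$-th coordinate has class $\fm{b,ab}$ for large $j$. The determinant of this form is not a norm, so $[c_jp]$ is not divisible by $2$. Hence $R$ and $\wt R$ are not $*$-isomorphic.
\end{example}

\begin{theorem}\label{sharp}
The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ has enough unitaries, and $K$ is tame and $*$-pythagorean.
\item $\Kg$ completely classifies graded ultramatricial $*$-algebras over $A$.
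\item Any two unital graded ultramatricial $*$-algebras over $A$ which are isomorphic as graded algebras are isomorphic as graded $*$-rings.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Lemmas \ref{free} and \ref{semiring} and by (\ref{interval}), $\dim$ identifies $\PP$ with $\N[\Lambda]$, $\V(R)$ with the cone of $\Kg(R)$, and $D^*(R)$ with $D(R)$. So Theorem \ref{classification}(b) gives (2). A graded isomorphism induces a contractive isomorphism, so (2) implies (3). If (1) fails, one of Examples \ref{no_unitary}, \ref{not_tame} and \ref{not_pythagorean} contradicts (3).
\end{proof}

\section{Graded simple algebras}\label{section_simple}

In this section, we prove Theorem \ref{main_simple}. Through Proposition \ref{structure}, we assume that $A$ has enough unitaries, that $K$ is tame and satisfies (B) and (N), that $\Lambda$ is finite, and that $R\neq0$ is a graded simple graded ultramatricial $*$-algebra. We put
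\[V=K_0^*(R),\qquad V^+=\V(R),\qquad G=\Kg(R).\]
We fix a power $e$ of $2$ with $eT=0$, so that $e\fm a=e$ for all $a\in\Sigma$. The goal is to recover $V$, $V^+$ and $D^*(R)$ from $G$, $G^+$ and $D(R)$.

\subsection{The Bratteli diagram}
Let $X_n$ be the set of elements $z^\lambda\epsilon_i$ of $\V(R_n)$, where $\lambda\in\Lambda$. It is a finite set on which $\Lambda$ acts freely, and its orbits correspond to the summands of $R_n$. We have $\V(R_n)=P^{X_n}$ and $[1_{R_n}]\in\N^{X_n}$. The inclusion $R_n\subseteq R_{n+1}$ is given by an equivariant $X_{n+1}\times X_n$ matrix $F_n$ over $P$. Put $M_n=\dim F_n$.

Call $y\in X_{n+1}$ a \emph{child} of $x\in X_n$ if the corresponding entry of $F_n$ is nonzero. Every vertex has a child. A subset $Z$ of $X=\bigsqcup X_n$ is \emph{hereditary} if it contains the children of its elements. We write $Z_n=Z\cap X_n$.

Let $Z$ be nonempty, hereditary and $\Lambda$-invariant. The sums of the summands of $R_n$ belonging to $Z_n$ form a chain. Its union is a nonzero graded ideal, and so it equals $R$. This has two consequences. We may replace $X$ by $Z$. Also, all sufficiently late descendants of any given vertex lie in $Z$.

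\begin{lemma}\label{diagram}
The chain $(R_n)$ can be chosen so that there are a subgroup $H\le\Lambda$ and an $H$-invariant hereditary set $Y$ with $X=\bigsqcup_{\lambda\in\Lambda/H}z^\lambda Y$, and so that the matrices $M_n$, restricted to $Y$, satisfy one of the following.
\begin{enumerate}[\upshape(i)]
\item $H=0$, $|Y_n|=1$ and $M_n=(1)$ for all $n$.
\item For each $n$, the least entry of $M_m\cdots M_n$ tends to infinity with $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a nonempty hereditary set $Z$, put $H(Z)=\{\lambda\mid Z\cap z^\lambda Z\ne\varnothing\}$. Choose $Z$ with $H=H(Z)$ minimal. Then $H(Z')=H$ for every nonempty hereditary $Z'\subseteq Z$. Taking $Z'=Z\cap z^\lambda Z$ shows that $H$ is closed under addition, so it is a subgroup. Replacing $Z'$ by $Z'\cap z^\lambda Z'$ successively for all $\lambda\in H$ shows that
\[(Z')^\circ=\bigcap_{\lambda\in H}z^\lambda Z'\]
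is nonempty. This set is hereditary and $H$-invariant.

Let $Y$ consist of one $H$-orbit in $Z^\circ$ and all its descendants. Its translates by distinct cosets of $H$ are disjoint. Replace $X$ by their union and discard the empty levels.

Let $y\in Y_n$ and let $Z'$ consist of $y$ and its descendants. The union of the $\Lambda$-translates of $(Z')^\circ$ meets $Y$ in $(Z')^\circ$. It contains all late descendants of the chosen orbit. So $Y_m\subseteq Z'$ for large $m$. Passing to a subsequence, we may assume that all entries of all the restricted $M_n$ are positive.

If eventually $|Y_n|=1$ and $M_n=(1)$, then $H=0$ by freeness, and (i) holds after discarding finitely many terms. Otherwise, counting paths gives (ii).
\end{proof}

From now on, $F_n$ and $M_n$ denote the restrictions to $Y$. Put $V_Y=\varinjlim(W^{Y_n},F_n)$ and $J=\varinjlim(\Z^{Y_n},M_n)$. As ordered groups,
\[V=\bigoplus_{\lambda\in\Lambda/H}z^\lambda V_Y,\qquad G=\bigoplus_{\lambda\in\Lambda/H}z^\lambda J.\]
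Every nonzero positive element of $J$ is an order-unit of $J$. So the groups $z^\lambda J$ are exactly the minimal nonzero order ideals of $G$. The set $G^+\setminus\{0\}$ has minimal elements in case (i) and none in case (ii). Thus the ordered group $G$ determines both the decomposition and the case.

\subsection{Positivity and splitting}
We write $g>0$ for $g\ge0$, $g\ne0$.

\begin{lemma}\label{positivity}
In case {\upshape(ii)}, every $v\in V_Y$ with $\dim v>0$ lies in $V^+$.
\end{lemma}
\begin{proof}
For $w\in W$, let $\ell(w)$ be the least number of terms in an expression $w=\sum\pm\fm{a_i}$ with $a_i\in\Sigma$. This length is subadditive and submultiplicative. We apply it, and inequalities, to matrices entrywise. Since $e\pm\fm a=(e\pm1)\fm a$ lies in $P$,
\begin{equation}\label{absorb}
m+w\in P\quad\text{whenever }m\ge e\,\ell(w).
\end{equation}
If an integer matrix $M$ multiplies a matrix over $T$, it can be replaced by its reduction $\ol M$ with entries in $[0,e)$. If all entries of $M$ are at least $C$, then $\ol M\le(e/C)M$.

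Represent $v$ by $g_1+\tau_1$, with $g_1$ an integer vector and $\tau_1$ a vector over $T$. Choose the level so late that all entries of $g_1$ are at least $8e^2$, and call it level $1$. Choose $L\geq1$ with $\ell(\tau_1)\le Lg_1$. Passing to a subsequence of the later levels, assume that all entries of $M_j$ are at least $4^jLe^2$. Put $g_{j+1}=M_jg_j$ and $E_j=F_j-M_j$. Then all entries of $g_j$ are at least $2^{j+2}e^2$. The matrix $E_j$ has entries in $T$, and $\ell(F_j)\le M_j$ and $\ell(E_j)\le2M_j$.

At level $n+1$, the element $v$ is represented by $g_{n+1}+\tau_{n+1}$, where
\[\tau_{n+1}=\sum_{j=1}^nF_n\cdots F_{j+1}E_jg_j+\sum_{j=1}^nF_n\cdots F_{j+1}M_jE_{j-1}\cdots E_1\tau_1+E_n\cdots E_1\tau_1.\]
By Lemma \ref{witt}(2), we can choose $n$ so that the last term vanishes. Reduce $g_j$ modulo $e$ in the $j$-th term of the first sum, and reduce $M_j$ in the $j$-th term of the second. The lengths of these terms are then at most
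\[2\cdot\frac{e}{2^{j+2}e^2}\,g_{n+1}\qquad\text{and}\qquad\frac{e}{4^jLe^2}\cdot2^{j-1}L\,g_{n+1}.\]
Both bounds equal $2^{-j-1}g_{n+1}/e$. Hence $e\,\ell(\tau_{n+1})\le g_{n+1}$, and (\ref{absorb}) completes the proof.
\end{proof}

Let $\iota_n:W^{Y_n}\to V_Y$ be the canonical map. The next lemma is an equivariant form of the classical fact that a torsion subgroup of finite exponent splits off.

\begin{lemma}\label{splitting}
There are an $H$-equivariant additive map $s:J\to V_Y$ with $\dim\circ s=\mathrm{id}$ and an integer $m>1$ such that
\[s(\dim\iota_1(w))=\iota_m(M_{m-1}\cdots M_1w)\quad\text{for all }w\in\Z^{Y_1}.\]
\end{lemma}
\begin{proof}
Let $\mathcal S_n$ be the set of $H$-equivariant additive maps $\Z^{Y_n}\to V_Y$ which lift the canonical map to $J$. The kernel of $\dim$ on $V_Y$ is $TV_Y$, so
\[\mathcal S_n=\iota_n|_{\Z^{Y_n}}+\operatorname{Hom}_H(\Z^{Y_n},TV_Y).\]
Composition with $M_n$ maps $\mathcal S_{n+1}$ to $\mathcal S_n$.

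Each $\Z^{Y_n}$ is a free $\Z[H]$-module of finite rank, and $TV_Y$ is a module over the finite ring $B=(\Z/e\Z)[H]$. View $M_{m-1}\cdots M_n$ as a matrix over $\Z[H]$. The image of $\mathcal S_m$ in $\mathcal S_n$ is a coset of a subgroup which depends only on the row space of this matrix over $B$. For fixed $n$, these row spaces are finite and decrease with $m$. So the decreasing images of the $\mathcal S_m$ stabilize to a nonempty set $\mathcal S_n^\infty$.

The maps $\mathcal S_{n+1}^\infty\to\mathcal S_n^\infty$ are onto. For large $m$, the map $\iota_mM_{m-1}\cdots M_1$ lies in $\mathcal S_1^\infty$. Lifting it successively gives a compatible sequence of maps, which defines $s$.
\end{proof}

\begin{proposition}\label{structure}
There is a $W[\Lambda]$-module isomorphism $W\otimes_\Z G\cong V$, compatible with the dimension maps to $G$, under which the following hold.
\begin{enumerate}[\upshape(1)]
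\item In case {\upshape(i)}, $V^+$ consists of the sums of elements $q\otimes g$ with $q\in P$ and $g\in G^+$. In case {\upshape(ii)}, it consists of the sums $\sum_Iv_I$ over the minimal nonzero order ideals $I$ of $G$, where $v_I\in W\otimes I$ is zero or has $\dim v_I>0$.
\item $D^*(R)=\{v\in V^+\mid v\le1\otimes g\text{ for some }g\in D(R)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $I=z^\lambda J$, let $u_n^I$ be the component of $[1_{R_n}]$ in $z^\lambda V_Y$, and let $g_n^I=\dim u_n^I$. Both sequences increase with $n$. Call $I$ \emph{stationary} if $g_n^I$ is eventually constant. After discarding finitely many terms of the chain, we may assume that $g_n^I$ is constant for every stationary $I$.

Take $s$ and $m$ from Lemma \ref{splitting} and extend $s$ to a $\Lambda$-equivariant map $G\to V$. Define $\Theta:W\otimes G\to V$ by $\Theta(w\otimes g)=ws(g)$. Since $V/TV=G$, the map $\Theta$ is bijective modulo $T$. Its cokernel $C$ satisfies $TC=C$, so it vanishes by Lemma \ref{witt}(2). The module $V$ is flat over $W$, being a direct limit of free modules. So the kernel $C'$ of $\Theta$ satisfies $C'=C'\cap T(W\otimes G)=TC'$, and it vanishes too.

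In case (i), each $F_n$ is a one-dimensional form. So the cone of $V_Y$ is $P\,\iota_m(1)$, and $\iota_m(1)$ is the image under $s$ of the positive generator of $J$. This gives (1) in case (i), and Lemma \ref{positivity} gives it in case (ii). In particular, $s$ preserves order.

By (\ref{interval}), part (2) follows if we show that, for each $I$ and $n$,
\begin{equation}\label{cofinal}
u_n^I\le s(g_k^I)\quad\text{and}\quad s(g_n^I)\le u_k^I\quad\text{for all large }k.
\end{equation}
Write $u_n^I=z^\lambda\iota_n(w_n)$, where $w_n\in\N^{Y_n}$ is read off from $[1_{R_n}]$.

Suppose that $I$ is stationary. The vector $w_{n+1}-F_nw_n$ has entries in $P$, and its dimension vector has zero image in $J$. It is therefore zero, since every vertex has a child. So $F_nw_n=w_{n+1}=M_nw_n$ for all $n$, and $u_n^I$ is constant. Lemma \ref{splitting} now gives $s(g_1^I)=z^\lambda\iota_m(w_m)=u_m^I$. Thus (\ref{cofinal}) holds with equalities.

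Suppose that $I$ is not stationary. In case (ii), we have $g_k^I-g_n^I>0$ for large $k$, and (\ref{cofinal}) follows from Lemma \ref{positivity}. In case (i), identify the cone of $z^\lambda V_Y$ with $P$. Both $u_k^I$ and $s(g_k^I)$ then have the form $d_k\fm b$, where $b$ may vary and $d_k\to\infty$. Any $q\in P$ satisfies $q\le eq=(e\dim q)\fm b$, and (\ref{cofinal}) follows.
\end{proof}

\subsection{Necessity of the conditions}
We drop the standing assumptions, except that $A$ has enough unitaries and $K$ is tame. The following three examples use the construction of section \ref{companion}. Each gives unital graded simple algebras $R$ and $\wt R$ which are not isomorphic as graded $*$-rings.

\begin{example}\label{infinite_group}
Suppose that $\Lambda$ is infinite and $K$ is not $*$-pythagorean. Choose $a$ as in Example \ref{not_pythagorean}. Choose $\lambda_1,\lambda_2,\ldots\in\Lambda$ as follows. With $B_n=\{\sum_{k<n}c_k\lambda_k\mid c_k\in\Z,\ |c_k|\le2\}$, we require that $\lambda_n\notin B_n$, and that either $2\lambda_n=0$ or $2\lambda_n\notin B_n$. This is possible, because either $\Lambda$ has infinitely many elements of order $2$ or doubling is finite-to-one. Considering the largest index in a relation shows two things. The sums $\lambda_Q=\sum_{k\in Q}\lambda_k$, for finite sets $Q$, are distinct. Also, $-\lambda_n$ is not one of these sums unless $2\lambda_n=0$.

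Put $F_n=1+\fm az^{\lambda_n}$ and $M_n=1+z^{\lambda_n}$. Let $R_n$ be a graded matrix algebra with $[1_{R_n}]=2M_1\cdots M_{n-1}\epsilon$. The embeddings are unital because $2F_n=2M_n$. The basis element $v$ at the first stage of $\wt R$ satisfies $2v=[1]$ and $v\in M_n\V(\wt R)$ for every $n$.

Suppose that $\V(R)$ contains such an element. It is represented at some stage $n$ by $\alpha\in P[\Lambda]$ with $\dim\alpha=M_1\cdots M_{n-1}$. For some $N\geq n$ and $\beta\in P[\Lambda]$, we have
\[\omega:=F_N\cdots F_n\alpha=(1+z^{\lambda_n})\beta.\]
The coefficients of $\omega$ vanish outside the sums $\lambda_Q$. The coefficient $\omega_0$ is one-dimensional, and $\omega_{\lambda_n}=\fm a\omega_0$. On the other hand,
\[\omega_0=\beta_0+\beta_{-\lambda_n},\qquad\omega_{\lambda_n}=\beta_0+\beta_{\lambda_n}.\]
If $2\lambda_n=0$, these are equal. Otherwise $\beta_{-\lambda_n}\le\omega_{-\lambda_n}=0$, so $\omega_0=\beta_0$, and then $\omega_{\lambda_n}=\beta_0$ by dimension. In both cases $\fm a\omega_0=\omega_0$. So $a$ is a norm, which is a contradiction.
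\end{example}

\begin{example}\label{not_N}
Suppose that (N) fails. By Lemma \ref{witt}(2), there are $t_0,t_1,\ldots\in T$ with $t_0\cdots t_n\neq0$ for all $n$. Choose even integers $m_n$ so large that the entries of
\[F_n=\begin{pmatrix}m_n+t_n&m_n-t_n\\m_n&m_n\end{pmatrix}\]
are nonzero elements of $P$. Take $R_n=\M_{k_n}(K)^2$, where $k_1=1$ and $k_{n+1}=2m_nk_n$.

The matrix $F_n$ multiplies the difference of the two coordinates by $t_n$. So $(t_0,0)$ at the first stage gives a nonzero torsion element of $K_0^*(R)$. But $K_0^*(\wt R)$ is torsion-free, because all entries of the $M_n$ are even and $T$ is a $2$-group.
\end{example}

\begin{example}\label{not_B}
Suppose that (B) fails. We first choose $t_1,t_2,\ldots\in T$ so that the sums $\sigma_N=\sum_{n\le N}2^{n-1}t_n$ have the following property:
\begin{equation}\label{diverge}
\text{for every }j\text{ there is }N\text{ with }2^j\sigma_N\notin2^NT.
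\end{equation}
Given $j$ and $t_1,\ldots,t_{k-1}$, choose $t_k$ with $2^j\sigma_k\neq0$. This is possible because $T$ has infinite exponent. By Lemma \ref{witt}(3), there is $N>k$ with $2^j\sigma_k\notin2^NT$. Put $t_{k+1}=\cdots=t_N=0$ and proceed to $j+1$.

Next we define integers $m_n$ and $d_n$ recursively. Write $\Delta_n=d_1\cdots d_n$, with $\Delta_0=1$, and $c_n=\Delta_{n-1}t_n$. Choose $m_n$, and then an odd $d_n$ with $d_nt_n=t_n$, so large that the entries of
\[F_n=\begin{pmatrix}m_n+2+c_n&d_n-m_n-2-c_n\\m_n+c_n&d_n-m_n-c_n\end{pmatrix}\]
are nonzero elements of $P$. Take $R_n=\M_{\Delta_{n-1}}(K)^2$.

Let $x_n,y_n\in K_0^*(R)$ be the images of the basis $(1,1),(1,0)$ of $W^2$ at stage $n$. Since $c_n=\Delta_nt_n$,
\[x_1=\Delta_nx_{n+1},\qquad y_n=2y_{n+1}+m_nx_{n+1}+t_nx_1.\]
Odd integers act invertibly on the $2$-group $T$. So the map $t\mapsto tx_1$ is injective on $T$. By the displayed relations, its image contains all $Tx_n$ and $Ty_n$. It is therefore the torsion subgroup of $K_0^*(R)$.

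If this subgroup is a direct summand, there is an additive map $r:K_0^*(R)\to T$ with $r(tx_1)=t$. Choose $j$ such that $2^j$ annihilates $r(x_1)$ and $r(y_1)$. It then annihilates every $r(x_n)$. Iterating the relation for $y_n$ gives
\[0=2^jr(y_1)=2^{j+N}r(y_{N+1})+2^j\sigma_N\]
for every $N$, contradicting (\ref{diverge}). So the torsion subgroup of $K_0^*(R)$ is not a direct summand. In contrast, that of $K_0^*(\wt R)=K_0(\wt R)\oplus(T\otimes K_0(\wt R))$ is a direct summand.
\end{example}

\subsection{The main result for graded simple algebras}
The following theorem contains Theorem \ref{main_simple}.

\begin{theorem}\label{simple}
The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ has enough unitaries and $K$ is tame. In addition, either $K$ is $*$-pythagorean, or $\Lambda$ is finite and $K$ satisfies {\upshape(B)} and {\upshape(N)}.
\item $\Kg$ completely classifies graded simple graded ultramatricial $*$-algebras over $A$.
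\item Any two unital graded simple graded ultramatricial $*$-algebras over $A$ which are isomorphic as graded algebras are isomorphic as graded $*$-rings.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). If $K$ is $*$-pythagorean, Theorem \ref{sharp} gives (2). Otherwise, let $f:\Kg(R)\to\Kg(S)$ be a contractive isomorphism, with $R$ and $S$ graded simple. The descriptions in Proposition \ref{structure} involve only the ordered module $\Kg$ and its generating interval. So $1\otimes f$ gives a $W[\Lambda]$-module isomorphism $K_0^*(R)\to K_0^*(S)$ which maps $\V(R)$ onto $\V(S)$ and $D^*(R)$ onto $D^*(S)$. By Theorem \ref{classification}(b), it is induced by a graded $*$-isomorphism $\phi$. Applying $\dim$ gives $\Kg(\phi)=f$.

Condition (2) implies (3) as before. If (1) fails, one of Examples \ref{no_unitary}, \ref{not_tame}, \ref{infinite_group}, \ref{not_N} and \ref{not_B} contradicts (3).
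\end{proof}

\begin{corollary}\label{fields}
Let $K$ be a finitely generated field of characteristic other than $2$, with any involution. Then $K_0$ completely classifies simple ultramatricial $*$-algebras over $K$.
\end{corollary}
\begin{proof}
The fixed field $k$ of the involution is finitely generated, so $k(\sqrt{-1})$ has finite cohomological $2$-dimension \cite[Chapter II, \S4]{Serre}. For such a field, some power $I^n$ of the fundamental ideal of the Witt ring of $k$ is torsion-free. This is a known consequence of the Milnor conjecture \cite{OVV}; see \cite{AE} and \cite[\S35]{EKM}.

A hermitian form over $K$ is determined by the quadratic form $h(v,v)$ over $k$ \cite[Chapter 10]{Scharlau}. So $T$ embeds additively in the Witt ring of $k$. The elements $\prod_{i=1}^n(1-\fm{a_i})$ and $2^{n-1}(1-\fm a)$, for $a_i,a\in\Sigma$, are sent to torsion elements of $I^n$, and hence they vanish. By Lemma \ref{witt}, (B) and (N) hold, and Theorem \ref{simple} applies with $\Gamma=0$.
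\end{proof}

The field $\mathbb Q$ is not $*$-pythagorean. By Example \ref{not_pythagorean}, simplicity cannot be dropped from this corollary. By Example \ref{infinite_group}, its graded version fails for $\mathbb Q$ trivially graded by $\Z$.

\section{A class of Leavitt path algebras}\label{section_LPA}

In \cite[Theorem 1.2]{HV}, a class of Leavitt path algebras is classified over 2-proper $*$-pythagorean fields. The obstructions above do not occur in that class, and a direct argument removes the assumption on the field. For related results on graphs with disjoint cycles, see \cite{Vas2}. Some restriction on the graphs is necessary: Bilich and Dor-On \cite{BD} have shown that $\Kg$ does not classify Leavitt path algebras of finite graphs over any field, which refutes \cite[Conjecture 1.3]{HV}.

\begin{theorem}
Let $K$ be any $*$-field. Let $E$ and $F$ be countable, row-finite, no-exit graphs all of whose infinite paths end in a sink or a cycle. Then $L_K(E)$ and $L_K(F)$ are graded $*$-isomorphic if and only if there is a contractive isomorphism $\Kg(L_K(E))\cong\Kg(L_K(F))$.
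\end{theorem}
\begin{proof}
Necessity is clear. By \cite[Proposition 6.1]{HV}, each of the two algebras is graded $*$-isomorphic to a sum $\bigoplus_i\M_{\kappa_i}(A^i)(\ol\gamma^i)$. Here $\kappa_i$ is countable, and $A^i$ is $K$ or $K[x^n,x^{-n}]$ with $x^*=x^{-1}$. Let $\Lambda_i$ be $\Z$ or $\Z/n\Z$ accordingly. For $\lambda\in\Lambda_i$, let $\mu_i(\lambda)\in\N\cup\{\infty\}$ be the number of shifts in $\ol\gamma^i$ which lie in $\lambda$.

The cone of $\Kg$ is the free commutative monoid on the $\Z$-set $\bigsqcup_i\Lambda_i$. The generating interval consists of the elements whose coefficients are bounded by the $\mu_i(\lambda)$. So a contractive isomorphism restricts to an equivariant bijection of the free generators which preserves these bounds. It pairs the summands of the two algebras. Paired summands have the same $A^i$ and, after a translation, the same number of shifts in each class. Permuting indices and conjugating by a diagonal matrix of powers of $x^n$, as in \cite[Proposition 5.12]{HV}, gives a graded $*$-isomorphism between them.
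\end{proof}

\end{document}
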